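\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cq}{\chi^{\mathrm{quasi}}}
\newcommand{\Shi}{\mathrm{Shi}}

\begin{document}

\title{The minimum period of a characteristic quasi-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

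\begin{abstract}
Higashitani--Tran--Yoshinaga proved that the characteristic quasi-polynomial of a central integral arrangement has minimum period equal to its lcm period $\rho$, and that any divisor $s$ of $\rho$ is the minimum period of some non-central arrangement of $\rho+m$ hyperplanes in $\R^m$. We give a formula for the minimum period of an arbitrary integral arrangement. We deduce that an arrangement with lcm period $\rho$, minimum period $s$ and denominator $D$ exists if and only if $s$ and $D$ divide $\rho$ and every prime factor of $\rho/s$ divides $D$. This contains both earlier theorems. We lower the number of hyperplanes needed for period collapse to $O_m((\rho/s)^{1/m})$, and to $O(\log(\rho/s))$ in high dimension. Both bounds are sharp up to a constant factor for prime $\rho$. Finally, we decide the Higashitani--Tran--Yoshinaga conjecture on deletions of extended Shi arrangements for every root system, root and parameter.
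\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An integral matrix $C=(c_1,\dots,c_n)$ with $m$ rows and nonzero columns, together with a vector $b\in\Z^n$, gives a list $\A$ of hyperplanes $H_j=\{x\in\R^m: xc_j=b_j\}$. We call $\A$ an \emph{integral arrangement}; the equations are part of the data. Put $\Z_q=\Z/q\Z$. By Kamiya--Takemura--Terao \cite{KTT08,KTT11}, the number of points of $\Z_q^m$ that satisfy none of the equations agrees for large $q$ with a quasi-polynomial $\cq_\A(q)$, the \emph{characteristic quasi-polynomial}. One of its periods, the \emph{lcm period} $\rho(\A)$, is read off from the elementary divisors of the submatrices of $C$. We write $\pi(\A)$ for the minimum period.

Following the terminology of Ehrhart theory \cite{MW05}, Higashitani--Tran--Yoshinaga \cite{HTY} speak of \emph{period collapse} when $\pi(\A)<\rho(\A)$. They proved two theorems. First, whenever $s\mid\rho$, some arrangement of $\rho+m$ hyperplanes in $\R^m$ has lcm period $\rho$ and minimum period $s$. Second, $\pi(\A)=\rho(\A)$ in the central case $b=0$. Kuroda--Tsujie \cite{KT} extended the second theorem to central arrangements over residually finite Dedekind domains. In the non-central case, Cao--Fu \cite{CF} compared the coefficients of different constituents under a hypothesis of combinatorial equivalence, and periods have been studied in particular families \cite{Y18,Tam,TT,HN,HKNO}. Tran--Tsujie \cite{TT} raise the question of what causes period collapse in general.

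Our first main result determines the minimum period of every integral arrangement. For $J\subseteq[n]:=\{1,\dots,n\}$ put $H_J=\bigcap_{j\in J}H_j$. The nonempty $H_J$, including $H_\emptyset=\R^m$, are the \emph{flats}. For a flat $X$, let $r(X)$ be its codimension, and let its \emph{denominator} $D(X)$ be the least $d\ge1$ such that $dX$ contains an integer point. Let $\Gamma_X$ be the lattice of integral linear forms that are constant on $X$, and let $T_X=\Hom(\Gamma_X,\Q/\Z)$. Evaluation on $X$ defines an element $\xi_X\in T_X$. For $y\in T_X$ and $k\ge1$ define
\[
w(X,y):=\sum_{\substack{J:\ H_J=X\\ y(c_j)=0\ (j\in J)}}(-1)^{\#J-r(X)},
\qquad
W_X(k):=\sum_{\substack{y\in T_X:\ ky=\xi_X\\ \ord(y)=kD(X)}}w(X,y).
\]
These are nonnegative integers. Let $\mu_\Z$ denote the M\"obius function of number theory.

\begin{theorem}\label{thm:formula}
For an integral arrangement $\A$ and $d\ge1$, put
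\[
P_d(t):=\sum_{X\text{ flat}}(-1)^{r(X)}\,t^{m-r(X)}\sum_{f\mid\gcd(d,D(X))}\mu_\Z(f)\,W_X(d/f).
\]
Then $\cq_\A(q)=\sum_{d\mid q}P_d(q)$, and $\pi(\A)=\lcm\{d: P_d\ne0\}$.
\end{theorem}

Cancellation in $P_d$ can therefore come only from flats whose denominator is not prime to $d$. Define the \emph{denominator} $D(\A)$ as the lcm of all $D(X)$. Our second main result says exactly how the denominator restricts period collapse.

\begin{theorem}\label{thm:triples}
Let $m,\rho,s,D\ge1$. There is an integral arrangement in $\R^m$ with lcm period $\rho$, minimum period $s$ and denominator $D$ if and only if
\[
s\mid\rho,\qquad D\mid\rho,\qquad\text{and every prime factor of $\rho/s$ divides $D$.}
\]
\end{theorem}

The cases $D=\rho$ and $D=1$ give the existence statement and the no-collapse theorem of \cite{HTY}. We also show that every divisor $s$ can be realized with any prescribed set of normal vectors (Proposition~\ref{prop:anyC}).

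How many hyperplanes does period collapse require? Let $\nn(m,\rho,s)$ be the least number of hyperplanes in an integral arrangement in $\R^m$ with lcm period $\rho$ and minimum period $s$. Our third main result replaces the bound $\rho+m$ of \cite{HTY}.

\begin{theorem}\label{thm:size}
Let $s$ be a proper divisor of $\rho$.
\begin{enumerate}
\item[(a)] For each $m$ there is a constant $C_m$ such that $\nn(m,\rho,s)\le C_m(\rho/s)^{1/m}$.
\item[(b)] If $m\ge\log_2(\rho/s)$, then $\nn(m,\rho,s)\le380\ln(\rho/s)$.
\item[(c)] Both bounds have the best possible order. In fact, for every prime $p$ and every $m$,
\[
\tfrac13\,\nu\le\nn(m,p,1)\le140\,\nu,\qquad\text{where }\ \nu=\min_{1\le r\le m}rp^{1/r}.
\]
\end{enumerate}
\end{theorem}

The same construction shows that period collapse cannot be decided within the polynomial hierarchy unless that hierarchy collapses (Proposition~\ref{prop:hard}). So one should not expect the counting criterion of Theorem~\ref{thm:formula} to be replaced by one with short certificates.

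We end with an application to root systems. Let $\Phi$ be an irreducible root system, let $\delta\in\Phi^+$, and let $k\ge1$. The arrangement $\Shi^{[1-k,k]}_{\delta^c}$ consists of the hyperplanes $(\alpha,x)=j$ with $\alpha\in\Phi^+\setminus\{\delta\}$ and $1-k\le j\le k$, the roots being written in the basis of simple roots. Conjecture~5.9 of the published version of \cite{HTY} predicts that its period collapses except in cases (i) and (ii) below. Higashitani--Nakashima \cite{HN} settled type $B$ with $k=1$, and found the further exceptions (iii) in that case. Types $C$ and $D$ with $k=1$ are treated in \cite{HKNO}, but with respect to a different lattice. We settle all cases.

\begin{theorem}\label{thm:shi}
For every $k\ge1$, period collapse occurs for $\Shi^{[1-k,k]}_{\delta^c}$ if and only if none of the following holds:
\begin{enumerate}
\item[(i)] $\Phi=A_m$;
\item[(ii)] $\Phi=B_2$ and $\delta$ is long;
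\item[(iii)] $\Phi=B_m$ and $\delta=\eps_i\pm\eps_j$ with $i<j$ and $i+j\ne m+1$, in the standard coordinates.
\end{enumerate}
\end{theorem}

In \S\ref{sec:rec} we collect the facts that we need. Theorems~\ref{thm:formula}, \ref{thm:triples} and \ref{thm:size} are proved in \S\ref{sec:formula}, \S\ref{sec:triples} and \S\ref{sec:size}, respectively. In \S\ref{sec:roots}, which is independent of \S\ref{sec:triples} and \S\ref{sec:size}, we prove Theorem~\ref{thm:shi}.

\section{Recollection of arrangements and their periods}\label{sec:rec}

For $J\subseteq[n]$, let $N_J(q)$ be the number of $z\in\Z_q^m$ with $zc_j=b_j$ for all $j\in J$. By \cite[Theorem 3.1]{KTT11},
\begin{equation}\label{eq:IE}
\cq_\A(q)=\sum_{J:\ H_J\ne\emptyset}(-1)^{\#J}N_J(q).
\end{equation}
Let $G_J$ be the torsion subgroup of $\Z^m/\langle c_j:j\in J\rangle$, and let $e_J$ be its exponent. This is the largest elementary divisor of $(c_j)_{j\in J}$, and by definition $\rho(\A)=\lcm_J e_J$. If $J'\subseteq J$ indexes a maximal linearly independent set of columns, then $G_J$ is a quotient of $G_{J'}$. Hence the lcm may be taken over independent sets $J$ only, and these satisfy $H_J\neq\emptyset$.

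We use the following standard facts \cite{OT92}. The M\"obius function of the poset of flats is
\[
\mu(X)=\sum_{J:\ H_J=X}(-1)^{\#J},\qquad\text{and}\qquad(-1)^{r(X)}\mu(X)>0 .
\]
The numbers $\beta_r=\sum_{r(X)=r}|\mu(X)|$ satisfy $\beta_r\le\binom nr$. The characteristic polynomial $\sum_r(-1)^r\beta_rt^{m-r}$ is the first constituent of $\cq_\A$ \cite{KTT11}. We call the flats of dimension $0$ \emph{vertices}, and we write $\beta(\A)=\beta_m$ for their total weight. If $H\notin\A$ and $\A^H$ is the arrangement induced on $H$, then deletion--restriction gives
\begin{equation}\label{eq:DR}
\beta(\A\cup\{H\})=\beta(\A)+\beta(\A^H).
\end{equation}

\begin{lemma}\label{lem:divsum}
If only finitely many of the numbers $a_d$ are nonzero, then the function $q\mapsto\sum_{d\mid q}a_d$ has minimum period $\lcm\{d:a_d\ne0\}$.
\end{lemma}

\begin{proof}
The lcm is a period. Let $d$ be maximal under divisibility with $a_d\ne0$. The generating function $\sum_k a_kz^k/(1-z^k)$ has a pole at $\exp(2\pi i/d)$, so $d$ divides every period.
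\end{proof}

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item[(a)] For a product, $\cq_{\A\times\A'}=\cq_\A\cq_{\A'}$ and $\rho(\A\times\A')=\lcm(\rho(\A),\rho(\A'))$. Adding unused coordinates changes none of $\rho$, $\pi$, $D$.
\item[(b)] Let $\A$ be nonempty with $\pi(\A)=1$. Multiplying both sides of every equation by $s$ gives an arrangement with lcm period $s\rho(\A)$ and minimum period $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. In (b), every elementary divisor is multiplied by $s$. Put $g=\gcd(q,s)$. An integer $u$ satisfies $su\equiv0\pmod q$ if and only if $u\equiv0\pmod{q/g}$. So the new quasi-polynomial is $g^m\cq_\A(q/g)$. It has period $s$, and its coefficient of $q^{m-1}$ is $-\beta_1g$, whose minimum period is $s$.
\end{proof}

\section{Proof of the first main result: the minimum period}\label{sec:formula}

We first remove all cancellation from \eqref{eq:IE}. In the central case the resulting formula is the description by layers of a toric arrangement due to Tran--Yoshinaga \cite{TY19}, on which the proof in \cite{HTY} rests.

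The lattice $\Gamma_X$ is a direct summand of $\Z^m$, so every homomorphism $\Gamma_X\to\Z$ is evaluation at an integer point. It follows that $\ord(\xi_X)=D(X)$. If $H_J=X$, then $G_J=\Gamma_X/\langle c_j:j\in J\rangle$, and its dual group is
\[
\widehat G_J=\{y\in T_X: y(c_j)=0\text{ for all }j\in J\}.
\]
This group contains $\xi_X$, because the $b_j$ are integers. Hence
\begin{equation}\label{eq:basic}
D(X)\mid e_J\qquad\text{and}\qquad W_X(1)=w(X,\xi_X)=|\mu(X)|.
\end{equation}
If $y\in\widehat G_J$ for some $J$ with $H_J=X$, then $w(X,y)$ is the value $|\mu(X)|>0$ computed in the subarrangement $\{H_j: X\subseteq H_j,\ y(c_j)=0\}$. Otherwise $w(X,y)=0$. Since $w(X,y)$ depends only on the kernel of $y$,
\begin{equation}\label{eq:galois}
w(X,uy)=w(X,y)\qquad\text{if }\gcd(u,\ord(y))=1 .
\end{equation}

\begin{lemma}\label{lem:positive}
If $H_J=X\neq\emptyset$, then $N_J(q)=q^{m-r(X)}\,\#\{y\in\widehat G_J: qy=\xi_X\}$. Consequently,
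\begin{equation}\label{eq:positive}
\cq_\A(q)=\sum_X(-1)^{r(X)}q^{m-r(X)}\sum_{y\in T_X:\ qy=\xi_X}w(X,y).
\end{equation}
\end{lemma}

\begin{proof}
Restriction $\Z_q^m\to\Hom(\Gamma_X,\Z_q)$ is onto, and its fibers have size $q^{m-r(X)}$. Let $x:\Gamma_X\to\Q$ be evaluation on $X$. The map $z\mapsto y=(x-z)/q$ is a bijection from $\Hom(\Gamma_X,\Z_q)$ to $\{y\in T_X:qy=\xi_X\}$. For $j\in J$ we have $y(c_j)=0$ if and only if $z(c_j)\equiv b_j\pmod q$. This proves the first statement. Substituting it in \eqref{eq:IE} gives the second.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:formula}}]
Fix a flat $X$, and write $D=D(X)$ and $\xi=\xi_X$. Suppose $qy=\xi$ and put $k=\gcd(q,\ord(y))$. Then $\ord(y)=kD$, $k\mid q$ and $\gcd(q/k,D)=1$.

Now fix $k\mid q$ with $\gcd(q/k,D)=1$. Choose $u\equiv q/k\pmod D$ prime to $kD$, so that $uk\equiv q\pmod{kD}$. Among the elements of order $kD$, multiplication by $u$ maps the solutions of $qy=\xi$ bijectively to the solutions of $ky=\xi$. It preserves $w$ by \eqref{eq:galois}. Therefore
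\[
\sum_{qy=\xi}w(X,y)=\sum_{\substack{k\mid q\\ \gcd(q/k,D)=1}}W_X(k)
=\sum_{f\mid D}\ \sum_{k:\ kf\mid q}\mu_\Z(f)W_X(k).
\]
Put $d=kf$ and substitute in \eqref{eq:positive} to get $\cq_\A(q)=\sum_{d\mid q}P_d(q)$. Only finitely many $w(X,y)$ are nonzero, so only finitely many $P_d$ are nonzero. Applying Lemma~\ref{lem:divsum} to each coefficient gives the formula for $\pi(\A)$.
\end{proof}

\section{Proof of the second main result: the role of the denominator}\label{sec:triples}

We write $v_p$ for the $p$-adic valuation. Recall that $cx=b$ has $\gcd(c,q)$ solutions in $\Z_q$ if $\gcd(c,q)\mid b$, and none otherwise.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:triples}}]
\emph{Necessity.} The minimum period divides every period, and $D\mid\rho$ by \eqref{eq:basic}. It remains to show that a prime power $d$ which divides $\rho$ and is prime to $D$ divides $s$. For such $d$,
\[
P_d(t)=\sum_X(-1)^{r(X)}W_X(d)\,t^{m-r(X)},
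\]
so it suffices to find one flat with $W_X(d)>0$. Choose an independent set $J$ with $d\mid e_J$, and put $X=H_J$. Take $y_0\in\widehat G_J$ of order $d$, and $u$ with $ud\equiv1\pmod{D(X)}$. Then $y=y_0+u\xi_X$ lies in $\widehat G_J$, has order $dD(X)$, and satisfies $dy=\xi_X$. Hence $W_X(d)>0$, and $d\mid s$ by Theorem~\ref{thm:formula}.

\emph{Sufficiency.} By Lemma~\ref{lem:ops}(a) we may take $m=1$. Consider the following blocks of equations.
\begin{enumerate}
\item The equation $sx=0$. It has $\gcd(s,q)$ solutions in $\Z_q$.
\item The equations $Dx=1,\dots,Dx=D$. Their numbers of solutions add up to $D$.
\item For each prime $p\mid\rho/s$, with $a=v_p(\rho)$: the equation $p^ax=0$, and $p^{a-i}-p^{a-i-1}$ copies of $p^{i+1}x=p^i$ for $0\le i<a$.
\end{enumerate}
In a block of the third kind the numbers of solutions add up to $p^a$. Indeed, let $v=v_p(q)$. If $v\ge a$, only the first equation is solvable. If $v<a$, the sum is $p^v\bigl(1+\sum_{i=v}^{a-1}(p^{a-i}-p^{a-i-1})\bigr)=p^a$.

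Translate the equations by integers so that they define distinct points of $\R$. This changes neither their denominators nor their numbers of solutions. By \eqref{eq:IE}, the quasi-polynomial is $q-\gcd(s,q)$ minus a constant, so its minimum period is $s$. The lcm period is the lcm of the coefficients, which is $\rho$. The denominator is $D$, since every prime used in (3) divides $D$.
\end{proof}

If no denominator is prescribed, the normal vectors may be prescribed instead.

\begin{proposition}\label{prop:anyC}
Let $C$ have lcm period $\rho$, and let $s\mid\rho$. There are integers $b_{ji}$ such that the arrangement $xc_j=b_{ji}$ $(j\in[n],\ i\in[\rho/s])$ has lcm period $\rho$ and minimum period $s$.
\end{proposition}

\begin{proof}
Repeating columns does not change the lcm period. Choose $b_{ji}\equiv is\pmod\rho$ so that hyperplanes with linearly dependent normals never have a common point. This only requires the vector $(b_{ji})$ to avoid finitely many hyperplanes.

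Let $J$ be an independent set of $r$ columns of $C$, with elementary divisors $e_{J,1},\dots,e_{J,r}$. The number of solutions in $\Z_q^m$ depends only on the right-hand side modulo $\rho$, and the right-hand sides run once through $s\Z^J/\rho\Z^J$. This set is invariant under $\mathrm{GL}_r(\Z)$, so we may compute the sum of these numbers in Smith normal form. For $e\mid\rho$ and $g=\gcd(e,q)$, the equations $ez=b$ with $b\in s\Z/\rho\Z$ have altogether $g\rho/\lcm(g,s)=(\rho/s)\gcd(e,s,q)$ solutions. So the coefficient of $q^{m-r}$ is
\[
(-\rho/s)^r\sum_{J\text{ independent},\ \#J=r}\ \prod_{i=1}^r\gcd(e_{J,i},s,q).
\]
It has period $s$. If $s'$ is a period of all coefficients, comparing $q=s'$ with $q=ss'$ gives $\gcd(e_J,s)\mid s'$ for all independent $J$. Hence $s\mid s'$.
\end{proof}

\section{Proof of the third main result: the number of hyperplanes}\label{sec:size}

We begin with the lower bound.

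\begin{proposition}\label{prop:lower}
If a prime $p$ divides $\rho(\A)$ but not $\pi(\A)$, then $p\le\beta_r\le\binom nr$ for some $r\in[m]$.
\end{proposition}

\begin{proof}
Choose an independent set $J$ with $p\mid e_J$, and put $X_0=H_J$ and $r=r(X_0)$. By Theorem~\ref{thm:formula}, $P_p=0$. By \eqref{eq:basic}, its coefficient of $t^{m-r}$ gives
\begin{equation}\label{eq:balance}
\sum_{r(X)=r}W_X(p)=\sum_{r(X)=r,\ p\mid D(X)}|\mu(X)|.
\end{equation}
If $p\mid D(X_0)$, the right side is positive. Otherwise $W_{X_0}(p)>0$, as in the proof of Theorem~\ref{thm:triples}. In both cases $W_X(p)>0$ for some $X$ of codimension $r$.

The units $u\equiv1\pmod{D(X)}$ of $\Z_{pD(X)}$ act freely on the elements counted by $W_X(p)$, and they preserve $w$. If $p\mid D(X)$, there are $p$ such units, and \eqref{eq:balance} gives $\beta_r\ge p$. Otherwise there are $p-1$ of them, and $X$ does not appear on the right of \eqref{eq:balance}. Then $\beta_r\ge p-1+|\mu(X)|\ge p$.
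\end{proof}

For the upper bounds we restrict a unimodular arrangement to a sublattice, in such a way that only the constant term can be periodic. We then adjust the weights of the vertices.

Call an arrangement $\U$ in $\R^m$ \emph{graphic} if its equations have the form $x_i-x_j=a$ or $x_i=a$ with $a\in\Z$ (compare the affinographic arrangements of \cite{FZ}). Equations of the second form are \emph{spokes}, and $a$ is the \emph{constant} of the equation. The equations of the first form define a graph on $[m]$. Put $\sigma(x)=x_1+\dots+x_m$ and
\[
\Lambda_R:=\{x\in\Z^m:R\mid\sigma(x)\},\qquad B_\U(g):=\sum_{X\text{ vertex},\ g\mid\sigma(X)}|\mu(X)|.
\]
Let $\U[R]$ be the integral arrangement obtained by writing the equations of $\U$ in a basis of $\Lambda_R$.

\begin{lemma}\label{lem:sublattice}
Let $\U$ be graphic with at least one vertex. Suppose that every prime factor of $R$ exceeds the size of every component of the graph of $\U$. Then $\rho(\U[R])=R$. Moreover, $\pi(\U[R])=1$ if and only if $gB_\U(g)=B_\U(1)$ for all $g\mid R$.
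\end{lemma}

\begin{proof}
The lattice of integral forms on $\Lambda_R$ is $\Z^m+\Z\sigma/R$. The matrix of $\U$ is totally unimodular. So the vertices are integer points, and every set of columns generates a direct summand of $\Z^m$. Let $X=H_J\ne\emptyset$.

Suppose $\dim X>0$. Some component of the graph of $J$ carries no spoke of $J$, and $X$ is parallel to the indicator vector of that component. If the component has size $u$ and $\gamma+t\sigma/R$ is constant on $X$, where $\gamma\in\Z^m$, then $R\mid tu$, and so $R\mid t$. Thus $G_J=0$ for $\U[R]$, and $N_J(q)=q^{\dim X}$.

Suppose $X$ is a vertex. Then $G_J$ is cyclic of order $R$, generated by $\sigma/R$. Put $g=\gcd(q,R)$. By Lemma~\ref{lem:positive}, $N_J(q)=g$ if $g\mid\sigma(X)$, and $N_J(q)=0$ otherwise.

So the lcm period is $R$, the constant term of $\cq_{\U[R]}$ is $(-1)^mgB_\U(g)$, and the other coefficients do not depend on $q$.
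\end{proof}

For $d\mid R$, say that a spoke has \emph{level} $d$ if its constant is congruent to $p^{v_p(d)}$ modulo $p^{v_p(R)}$ for every prime $p\mid R$. Each level is one residue class modulo $R$, and different levels are different classes. Level $R$ is the class of $0$, and level $1$ is the class of $1$.

\begin{lemma}\label{lem:levels}
Let $\U$ be graphic in $\R^m$, and let all prime factors of $R$ exceed $m$. Suppose that every spoke has a level and that all other constants are multiples of $R$. For $g\mid R$, let $\U_g$ be obtained by removing the spokes whose level is not a multiple of $g$. Then $B_\U(g)=\beta(\U_g)$.
\end{lemma}

\begin{proof}
Every coordinate of a vertex $X$ is congruent modulo $R$ to the constant of a spoke through $X$, and each such constant is a coordinate of $X$. A sum of $m<p$ powers of $p$ has valuation equal to the least exponent that occurs. So if $g\mid\sigma(X)$, then every hyperplane through $X$ belongs to $\U_g$, and $X$ is a vertex of $\U_g$ with the same $\mu(X)$. Conversely, all coordinates of a vertex of $\U_g$ are multiples of $g$.
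\end{proof}

Next we build arrangements with a prescribed value of $\beta$. Let $m=k+1\ge2$, and call the coordinates $x_1,\dots,x_k,z$. A \emph{fan of modulus $M\ge1$} consists of the equations
\[
x_i=x_{i+1}\ (1\le i<k),\qquad x_k-z=0,\qquad x_k-z=M,
\]
and the spokes $x_i=a$ ($a\in S_i$) and $z=a$ ($a\in Z$). Here $S_1,\dots,S_k,Z$ are finite sets of integers, and the $2k$ sets $S_i$, $S_i-M$ are pairwise disjoint. The spoke $z=a$ has \emph{type $i$} if $a\in S_i\cup(S_i-M)$, and it is \emph{free} if it has no type. With $n_i=\#S_i$, define
\[
u_0=0,\quad v_0=1,\quad u_j=u_{j-1}+n_jv_{j-1},\quad v_j=v_{j-1}+u_j,\quad K=u_k+2v_{k-1}.
\]

\begin{lemma}\label{lem:fan}
A fan with $t_i$ spokes of type $i$ has $\beta=2u_k+K\cdot\#Z-\sum_{i=1}^kt_iv_{i-1}$.
\end{lemma}

\begin{proof}
Let $\cP_j$ be the arrangement in $\R^j$ formed by the equations that involve only $x_1,\dots,x_j$. Let $\gamma_j(a)=\beta(\cP_j\cup\{x_j=a\})-\beta(\cP_j)$. We claim that $\beta(\cP_j)=u_j$ and
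\[
\gamma_j(a)=\begin{cases}v_{j-1}-v_{i-1}&\text{if $a\in S_i$ with $i\le j$},\\ v_{j-1}&\text{otherwise.}\end{cases}
\]
This is clear for $j=1$. Let $j>1$. Without its spokes on $x_j$, the arrangement $\cP_j$ is isomorphic to the product of $\cP_{j-1}$ with one point in $\R$, so it has $\beta=u_{j-1}$. By \eqref{eq:DR}, a new spoke $x_j=a$ adds $\beta(\cP_{j-1}\cup\{x_{j-1}=a\})=u_{j-1}+\gamma_{j-1}(a)$, regardless of the other spokes on $x_j$. Since $u_{j-1}+v_{j-2}=v_{j-1}$, the claim follows.

Without $Z$, the fan is isomorphic to the product of $\cP_k$ with two points, so it has $\beta=2u_k$. A spoke $z=a$ adds $u_k+\gamma_k(a)+\gamma_k(a+M)$. This is $K$ if the spoke is free, and $K-v_{i-1}$ if it has type $i$.
\end{proof}

The \emph{basic fan} has the single spoke $z=0$, and it has $\beta=2$.

\begin{lemma}\label{lem:extend}
Consider a fan of modulus $M$ in $\R^m$ with at most $h$ spokes, where $h\ge1$ is an integer. Let $F\ge(14h)^m$ be an integer, and fix a residue class modulo $M$. By adding spokes with constants in that class, one obtains a fan with $\beta=F$ and at most $7mF^{1/m}$ hyperplanes, in which the old free spokes are still free.
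\end{lemma}

\begin{proof}
Since $0\le u_j\le v_j$, we have
\begin{equation}\label{eq:growth}
(n_j+1)v_{j-1}\le v_j\le(n_j+2)v_{j-1},\qquad(n_k+2)v_{k-1}\le K\le(n_k+3)v_{k-1}.
\end{equation}
We first choose the new values of the $n_i$. Write $E=\sum n_i$. If all $n_i$ equal $2h+2$, then $3EK\le3k(2h+5)^{m}\le(14h)^m\le F$. Starting there, raise $n_1,\dots,n_k$ by one in cyclic order, for as long as $3EK\le F$ remains true. The number $K$ is a polynomial with nonnegative coefficients, of degree one in each $n_i$, and $n_i\ge4$. So one step multiplies each of $E$ and $K$ by at most $5/4$. We end with
\[
3EK\le F<5EK .
\]

Enlarge each $S_i$ to size $n_i$ by elements $a$ of the given class. Choose them so that the numbers $a$, $a-M$ are all distinct and lie outside $Z$ and the old sets $S_j$, $S_j-M$. By Lemma~\ref{lem:fan}, the resulting fan has $\beta=\beta'\le(h+2)K\le EK$. Write $F-\beta'=tK-t'$ with $0\le t'<K$. Then $2E\le t\le5E$. By \eqref{eq:growth}, successive division by $v_{k-1},\dots,v_0$ gives
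\[
t'=\sum_{i=1}^kt_iv_{i-1},\qquad0\le t_i\le n_i+2 .
\]
The set $S_i\cup(S_i-M)$ has at least $2(n_i-h)\ge n_i+2$ new elements, and $\sum t_i\le2E\le t$. So we can add $t$ spokes on $z$ in the given class, $t_i$ of them of type $i$ and the others free. By Lemma~\ref{lem:fan}, now $\beta=F$.

The number of hyperplanes is at most $m+E+h+t\le7E$. Since $n_i+1\ge E/k$, we have $F\ge EK\ge(E/k)^m$. Hence $E\le kF^{1/m}$.
\end{proof}

Small primes can be put into the lcm period without adding hyperplanes.

\begin{lemma}\label{lem:small}
Let $\U$ be a fan with $h\ge1$ free spokes $z=a_1,\dots,z=a_h$ whose constants are congruent modulo $R$, and suppose $\rho(\U[R])=R$. Let $R_0$ be prime to $R$, with all prime factors at most $h$. Then some integral arrangement in $\R^m$ has lcm period $R_0R$, and has the same number of hyperplanes and the same characteristic quasi-polynomial as $\U[R]$.
\end{lemma}

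\begin{proof}
For $j\in[h]$, put $b'_j=j$ if $j$ is a prime factor of $R_0$, and $b'_j=1$ otherwise. Put $c'_j=b'_j\prod_{p>j}p^{v_p(R_0)}$, so that $c'_j\mid R_0=c'_1$. Let $E_j(q)$ be the number of solutions of $c'_jz=b'_j$ in $\Z_q$. Let $\ell$ be the largest prime factor of $\gcd(q,R_0)$, with $\ell=1$ if there is none. Then $E_j(q)$ is $0$ for $j<\ell$, is $\ell$ for $j=\ell$, and is $1$ for $j>\ell$. Hence
\begin{equation}\label{eq:sumE}
E_1(q)+\dots+E_h(q)=h .
\end{equation}

In $\U[R]$, replace $z=a_j$ by $c'_j(z-t_j)=b'_j$. Choose the integers $t_j$ so that $c'_j(a_j-t_j)\equiv b'_j\pmod R$, and so that the numbers $t_j+b'_j/c'_j$ are distinct and avoid $Z$, $S_i$ and $S_i-M$. An independent set $J$ contains at most one replaced equation. If it contains the $j$-th, then $e_J$ is multiplied by $c'_j$, because $c'_j$ is prime to $R$. So the new lcm period is $R_0R$.

Let $J$ consist of the $j$-th of these spokes and a set $J'$ of other equations. Both before and after the replacement, $H_J\neq\emptyset$ if and only if $H_{J'}\ne\emptyset$ and the component of $z$ in the graph of $J'$ carries no spoke of $J'$. Assume this. The equations of $J'$ are then invariant under translation by the indicator vector $\mathbf 1$ of that component. As $R\mathbf 1\in\Lambda_R$, the number of solutions of $J'$ together with $z=a$ depends only on $a$ modulo $R$. In particular, the sets containing the $j$-th spoke contribute to \eqref{eq:IE} for $\U[R]$ an amount $\Sigma(q)$ that does not depend on $j$.

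Write $q=q_0q_1$, where $q_0$ is prime to $R$ and every prime factor of $q_1$ divides $R$. Then $N_J(q)=N_J(q_0)N_J(q_1)$. Modulo $q_1$, the new equation is equivalent to $z=a$ for an integer $a\equiv a_j\pmod R$. So $N_J(q_1)$ is unchanged. Modulo $q_0$ we have $\Lambda_R/q_0\Lambda_R=\Z_{q_0}^m$, so each value of $z$ is taken by equally many solutions of $J'$. So $N_J(q_0)$ is multiplied by $E_j(q_0)=E_j(q)$. The total contribution $h\Sigma(q)$ thus becomes $\Sigma(q)\sum_jE_j(q)$, which is the same by \eqref{eq:sumE}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:size}}]
By Lemma~\ref{lem:ops}(b), $\nn(m,\rho,s)\le\nn(m,\rho/s,1)$. So we assume $s=1$.

(a) The equations $\rho x_1=1,\dots,\rho x_1=\rho$ show that $\nn(m,\rho,1)\le\rho$. We may therefore assume that $m\ge2$ and that $\tau=\rho^{1/m}$ is large in terms of $m$. Write $\rho=R_0R$, where the prime factors of $R_0$ are at most $\tau$ and those of $R$ exceed $\tau$. Then $R$ has at most $2^m$ divisors. Put $F_d=100^m\rho/d$ for $d\mid R$.

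We build a fan $\U$ of modulus $R$ such that each $\U_d$ has $\beta(\U_d)=F_d$ and at most $7mF_d^{1/m}$ hyperplanes. Start with the basic fan, and treat the divisors $d$ in decreasing order. When $d=1$, first add $\lfloor\tau\rfloor$ free spokes of level $1$. When we treat $d$, every proper multiple of $d$ that divides $R$ exceeds $\tau d$. Also $F_d^{1/m}\ge100$ and $F_1^{1/m}=100\tau$. So the number of spokes in the current $\U_d$ is at most
\[
\Bigl(\frac2{100}+7m\,2^m\tau^{-1/m}\Bigr)F_d^{1/m}\le\frac1{14}F_d^{1/m}.
\]
By Lemma~\ref{lem:extend} we can add spokes of level $d$ so that $\U_d$ has the required properties. This does not change $\U_{d'}$ for $d'>d$. The whole arrangement remains a fan, because different levels are different classes modulo $R$.

By Lemmas~\ref{lem:sublattice} and \ref{lem:levels}, $\U[R]$ has lcm period $R$ and minimum period $1$. Lemma~\ref{lem:small} raises the lcm period to $\rho$. The number of hyperplanes is at most $700m\rho^{1/m}$.

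(b) For a prime $p$ put $r_p=\max(1,\lfloor\log_{14}p\rfloor)$. Let $a\ge1$ and $1\le r\le r_p$. There is a graphic arrangement $\G$ in $\R^r$ with at most $10rp^{1/r}$ hyperplanes such that
\begin{equation}\label{eq:gadget}
B_\G(p)=B_\G(p^a)=B_\G(1)/p>0 .
\end{equation}
For $r=1$, take the spokes $x=0,\dots,p-1$. For $r\ge2$, apply Lemma~\ref{lem:extend} to the basic fan of modulus $p^a$, with $h=1$, $F=2p$ and the class of $1$. Then \eqref{eq:gadget} follows from Lemma~\ref{lem:levels}. For $r=r_p$ the number $t=p^{1/r}$ lies in $[2,196)$, so $\G$ has at most $10(t/\ln t)\ln p\le380\ln p$ hyperplanes.

Let $\U$ be the product of $a$ copies of $\G$, indexed by $0\le i<a$, where the constants of copy $i$ are multiplied by $p^i$. A vertex of $\U$ has $\sigma=\sum_ip^i\sigma(X_i)$, where the $X_i$ are vertices of $\G$, and its weight is $\prod_i|\mu(X_i)|$. By \eqref{eq:gadget}, each $\sigma(X_i)$ is either prime to $p$ or divisible by $p^a$. So for $j\le a$ we have $p^j\mid\sigma$ if and only if $p\mid\sigma(X_i)$ for all $i<j$. Hence $B_\U(p^j)=B_\U(1)/p^j$. By Lemma~\ref{lem:sublattice}, $\U[p^a]$ has lcm period $p^a$ and minimum period $1$.

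Take $r=r_p$ and $a=v_p(\rho)$, and form the product over all primes $p\mid\rho$. It has dimension at most $\log_2\rho$ and at most $380\ln\rho$ hyperplanes.

(c) By Proposition~\ref{prop:lower}, $p\le\binom nr\le(3n/r)^r$ for some $r\le m$. This is the lower bound. Let the minimum $\nu$ be attained at $r$. If $r\le r_p$, the construction in (b) with $a=1$ uses at most $10\nu$ hyperplanes. Otherwise $r_p<m$, and the construction in dimension $r_p$ uses at most $380\ln p\le140\nu$ hyperplanes, because $\nu\ge\exp(1)\ln p$.
\end{proof}

We close this section with the complexity of the problem. The guess-and-verify form of the argument follows Chan--Pak \cite{CP}.

\begin{proposition}\label{prop:hard}
Let $\mathcal L$ be the set of pairs $(C,b)$, written in binary, for which period collapse occurs. If $\mathcal L$ belongs to the polynomial hierarchy $\mathsf{PH}$, then $\mathsf{PH}$ collapses to a finite level.
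\end{proposition}

\begin{proof}
Let $G$ be a graph on $[v]$ with chromatic polynomial $\chi_G$. Let $t\in[v]$, and let $a,a'$ be positive integers. We first express the equality
\begin{equation}\label{eq:ratio}
\chi_G(-t-1)/\chi_G(-1)=a/a'
\end{equation}
as an instance of $\mathcal L$. Let $r\ge\max(2,v)$ be least with $a,a'\le2^r$. Put $h=196r$, and let $p$ be a prime in $[h^r,2h^r]$. Apply Lemma~\ref{lem:extend} to the basic fan of modulus $p$ in $\R^r$, with the class of $0$ and $F=14^ra$. The result has at most $h$ hyperplanes. Apply the lemma again, with the class of $1$ and $F=14^rpa'$. Given $p$, this takes polynomial time.

Let $\U$ be the product of this fan with the arrangement in $\R^v$ formed by $x_i=x_j$ for the edges $ij$ of $G$, and by the spokes $x_i=0$ and $x_i=1+\ell p$ ($0\le\ell<t$). The second factor has characteristic polynomial $\chi_G(q-t-1)$. Without its spokes of level $1$ it has characteristic polynomial $\chi_G(q-1)$. By Lemma~\ref{lem:levels},
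\[
B_\U(1)=14^rpa'\,|\chi_G(-t-1)|,\qquad B_\U(p)=14^ra\,|\chi_G(-1)|.
\]
The values of $\chi_G$ at negative integers have sign $(-1)^v$. So by Lemma~\ref{lem:sublattice}, $\U[p]\in\mathcal L$ if and only if \eqref{eq:ratio} holds.

A nondeterministic machine with oracle $\mathcal L$ can now compute $\chi_G$ in polynomial time. It guesses a monic $f\in\Z[q]$ of degree $v$ with coefficients of absolute value at most $2^{v^2}$, guesses the primes, and checks that $f(-1)\neq0$ and $f(-t-1)/f(-1)=\chi_G(-t-1)/\chi_G(-1)$ for all $t\in[v]$. These conditions hold exactly when $f=\chi_G$. Computing $\chi_G$ is $\#\mathsf P$-hard \cite{Lin}, and $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ \cite{Toda}. Hence $\mathsf{PH}\subseteq\mathsf{NP}^{\mathcal L}$.
\end{proof}

\section{Period collapse for deletions of extended Shi arrangements}\label{sec:roots}

We follow \cite{Bou} for root systems. We write $Q(\Theta)$, $P(\Theta)$, $Q^\vee(\Theta)$ and $P^\vee(\Theta)$ for the root, weight, coroot and coweight lattices of a root system $\Theta$. Let $\Phi$ be irreducible of rank $m$, and put $Q=Q(\Phi)$, $I=\{1-k,\dots,k\}$, $\ee(t)=\exp(2\pi it)$ and $\A=\Shi^{[1-k,k]}_{\delta^c}$. The lattice of integral linear forms is $Q$.

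Let $\Theta\subseteq\Phi$ be a root subsystem. In the span of $\Theta$, consider the hyperplanes $(\alpha,x)=j$ with $\alpha\in(\Theta\cap\Phi^+)\setminus\{\delta\}$ and $j\in I$. Let $\mu_\Theta(x)$ be the M\"obius value of the point $x$ in this arrangement, or $0$ if $x$ is not a vertex. For $\lambda\in P(\Theta)/Q(\Theta)$ define
\[
F_\delta(\Theta,\lambda):=\sum_{x\in P^\vee(\Theta)}\mu_\Theta(x)\,\ee((\lambda,x)).
\]
This sum is multiplicative over the irreducible components of $\Theta$.

A \emph{layer} is a pair $(U,y)$, where $U$ is a subspace, $y\in\Hom(Q\cap U,\Q/\Z)$, and the root system $\Theta=\{\alpha\in\Phi\cap U:y(\alpha)=0\}$ spans $U$. Put $G=(Q\cap U)/Q(\Theta)$. In \eqref{eq:positive}, write $X=x+U^\perp$ with $x\in U$. Then $(-1)^{r(X)}w(X,y)=\mu_\Theta(x)$. The condition $qy=\xi_X$ forces $x\in P^\vee(\Theta)$, and for such $x$ it is an equality of characters of $G$. Orthogonality of characters gives
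\begin{equation}\label{eq:layers}
\cq_\A(q)=\sum_{(U,y)}\frac{q^{m-\dim U}}{\#G}\sum_{\lambda\in G}\ee(-q\,y(\lambda))\,F_\delta(\Theta,\lambda).
\end{equation}

Most terms of \eqref{eq:layers} vanish. The reason is the symmetry of the fundamental alcove, which also plays a part in \cite{LP,Y18}.

\begin{lemma}\label{lem:vanish}
If $\Theta$ is irreducible, $\delta\notin\Theta$, and $\lambda\in P(\Theta)\setminus Q(\Theta)$, then $F_\delta(\Theta,\lambda)=0$.
\end{lemma}

\begin{proof}
Let $A^\circ$ be the open fundamental alcove of $\Theta$ for the positive system $\Theta\cap\Phi^+$. Choose $\omega\in P^\vee(\Theta)$ with $(\lambda,\omega)\notin\Z$. The set $A^\circ-\omega$ is an alcove. After changing $\omega$ by an element of $Q^\vee(\Theta)$, it equals $gA^\circ$ for some $g$ in the Weyl group of $\Theta$.

For $x\in P^\vee(\Theta)$ and a positive root $\alpha$, we have $(\alpha,x)\in I$ if and only if $|(\alpha,\cdot)|<k$ on $x-A^\circ$. The last condition does not depend on the sign of $\alpha$. Put $x'=gx+\omega$. Then $x'-A^\circ=g(x-A^\circ)$. So, up to sign, $g$ maps the normals of the hyperplanes through $x$ to those of the hyperplanes through $x'$. Hence $\mu_\Theta(x')=\mu_\Theta(x)$.

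The map $x\mapsto x'$ permutes $P^\vee(\Theta)$, and $x'\equiv x+\omega$ modulo $Q^\vee(\Theta)$. Thus $F_\delta(\Theta,\lambda)=\ee((\lambda,\omega))F_\delta(\Theta,\lambda)$.
\end{proof}

\begin{proposition}\label{prop:table}
The minimum period $\pi(\A)$ divides the number $\pi_\Phi$ in the following table. The last row is the lcm period $\rho_\Phi$ of $\Phi^+$, computed in \cite{KTT10}.
\[
\begin{array}{c|ccccccccc}
\Phi&A_m&B_m\ (m\ge2)&C_m\ (m\ge3)&D_m\ (m\ge4)&E_6&E_7&E_8&F_4&G_2\\\hline
\pi_\Phi&1&2&1&1&1&2&6&2&3\\
\rho_\Phi&1&2&2&2&6&12&60&12&6
\end{array}
\]
\end{proposition}

\begin{proof}
Consider a nonzero term of \eqref{eq:layers} with $\lambda\ne0$. By Lemma~\ref{lem:vanish}, the projection of $\lambda$ to each component of $\Theta$ not containing $\delta$ lies in the root lattice of that component. So some component $\Theta_1$ contains $\delta$, and $\lambda$ has a representative in $Q\cap U_1$, where $U_1$ is the span of $\Theta_1$.

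Put $\Phi_1=\Phi\cap U_1$. A base of $\Phi_1$ extends to a base of $\Phi$ \cite[VI, \S1.7]{Bou}. So $Q\cap U_1=Q(\Phi_1)$, and the Dynkin diagram of $\Phi_1$ is a subdiagram of that of $\Phi$. The system $\Phi_1$ is irreducible, since $\Theta_1$ is irreducible of the same rank.

Choose $v\in U_1$ with $y=(\cdot,v)$ modulo $\Z$ on $Q(\Phi_1)$. Then $\Theta_1=\{\alpha\in\Phi_1:(\alpha,v)\in\Z\}$. These roots span $U_1$, so $v$ is a vertex of an alcove of $\Phi_1$. By \cite{BdS}, the diagram of $\Theta_1$ is obtained from the extended diagram of $\Phi_1$ by removing one node, and $c=[Q(\Phi_1):Q(\Theta_1)]$ is the mark of that node. Here $c>1$ and $\Theta_1$ is irreducible. The extended diagrams leave only these triples $(\Phi_1,\Theta_1,c)$:
\[
(B_r,D_r,2)\ (r\ge3),\quad(F_4,B_4,2),\quad(E_7,A_7,2),\quad(E_8,D_8,2),\quad(E_8,A_8,3),\quad(G_2,A_2,3).
\]
The function $\ee(-q\,y(\lambda))$ has period $c$, and $c\mid\pi_\Phi$ whenever the diagram of $\Phi$ contains that of $\Phi_1$.
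\end{proof}

Type $B$ needs a finer computation. Its positive roots are $\eps_i$ and $\eps_i\pm\eps_j$ with $i<j$. The case $k=1$ of the next result is in \cite{HN}.

\begin{proposition}\label{prop:B}
Let $\Phi=B_m$. Write $\cq_\A(q)=f(q)+(-1)^qR_\delta(q)$ with polynomials $f$ and $R_\delta$. If $\delta$ is short, or $\delta=\eps_i\pm\eps_j$ with $i+j=m+1$, then $R_\delta=0$. For the other roots $\delta=\eps_i\pm\eps_j$, the leading term of $R_\delta(q)$ is $\frac k2(m+1-i-j)\,q^{m-3}$.
\end{proposition}

\begin{proof}
For $S\subseteq[m]$ let $D_S=\{\pm\eps_a\pm\eps_b:a,b\in S,\ a\ne b\}$. By the previous proof, a nonzero term of \eqref{eq:layers} with $\lambda\neq0$ has $\delta\in\Theta_1=D_S$ with $\#S\ge3$. It also has $\lambda=\eps_l$ for any $l\in S$, and $y(\lambda)=1/2$. So $R_\delta=0$ for short $\delta$. In general, with $\phi(S,\delta)=F_\delta(D_S,\eps_l)$,
\begin{equation}\label{eq:R}
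R_\delta(q)=\sum_{(U,y)}\frac{q^{m-\dim U}}{\#G}\,\phi(S,\delta)\prod_{\Theta'}F_\delta(\Theta',0).
\end{equation}
The sum runs over the layers just described, and $\Theta'$ runs over the other components of $\Theta$. Each $F_\delta(\Theta',0)$ depends only on the type of $\Theta'$, because all positive systems of $\Theta'$ are conjugate.

We have $P^\vee(D_S)=\Z^S\cup(\Z+\frac12)^S$, and $\ee(x_l)$ equals $1$ on the first part and $-1$ on the second. Let $a\mapsto\bar a$ be an order-reversing bijection $S\to\bar S$. For $\delta=\eps_i\pm\eps_j$ put $\bar\delta=\eps_{\bar j}\pm\eps_{\bar i}$. Define $x'_{\bar a}=\frac12-x_a$. For $a<b$,
\[
x'_{\bar b}-x'_{\bar a}=x_a-x_b,\qquad x'_{\bar b}+x'_{\bar a}=1-(x_a+x_b).
\]
Since $1-I=I$, the map $x\mapsto x'$ carries the arrangement of $(S,\delta)$ to that of $(\bar S,\bar\delta)$. It exchanges the two parts of the coweight lattice. Hence
\begin{equation}\label{eq:reverse}
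\phi(\bar S,\bar\delta)=-\phi(S,\delta).
\end{equation}
The permutation $\bar a=m+1-a$ acts on the layers, so \eqref{eq:R} gives $R_{\bar\delta}=-R_\delta$. If $i+j=m+1$, then $\bar\delta=\delta$, and $R_\delta=0$.

It remains to compute $\phi(S,\delta)$ for $S=\{a<b<c\}$. Let $\delta=\eps_b+\eps_c$. Use the coordinates $d=x_b-x_c$, $u=x_a-x_c$, $v=x_a+x_b$, which identify $P^\vee(D_S)$ with $\Z^3$. The five other positive roots are $d$, $u$, $u-d$, $v$, $v-d$, and $\ee(x_a)=(-1)^{d+u+v}$. Thus
\[
\phi(S,\delta)=\sum_J(-1)^{\#J}\sum_{\substack{(d,u,v)\in\Z^3\\ \alpha(d,u,v)\in I\ (\alpha\in J)}}(-1)^{d+u+v},
\]
where $J$ runs over the spanning subsets of the five forms. Such a $J$ contains at least one of $u$, $u-d$. If it contains exactly one, then $u$ runs over $2k$ consecutive integers and the inner sum vanishes. The same holds for $v$. The two remaining sets $J$ give
\[
\phi(S,\delta)=\sum_{d\notin I}(-1)^d\Bigl(\sum_{u\in I\cap(I+d)}(-1)^u\Bigr)^2=-\#\{d\notin I: d\text{ odd},\ |d|<2k\}=-k .
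\]
The symmetry $x_c\mapsto-x_c$ gives the same value for $\eps_b-\eps_c$. By \eqref{eq:reverse}, $\phi(S,\eps_a\pm\eps_b)=k$ and $\phi(S,\eps_a\pm\eps_c)=0$.

All layers in \eqref{eq:R} have $\dim U\ge3$. There is exactly one with $\dim U=3$ for each $S=\{i,j,l\}$, and it has $\#G=2$. It contributes $k/2$ if $l>j$, contributes $-k/2$ if $l<i$, and contributes $0$ otherwise. So the coefficient of $q^{m-3}$ is $\frac k2\bigl((m-j)-(i-1)\bigr)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shi}}]
In cases (i) and (ii) the remaining roots form a unimodular configuration. So $\rho(\A)=1$, and there is no collapse.

In all other cases we claim that $\rho(\A)=\rho_\Phi$. Let $J$ be a linearly independent set of roots. If some root of the same length as $\delta$ lies outside $\pm J$, then a Weyl conjugate of $J$ avoids $\pm\delta$, and so $e_J\mid\rho(\A)$. In the exceptional types this applies to every $J$, since there are more than $m$ positive roots of each length. In types $B$, $C$ and $D$ it applies to $\{\eps_1\pm\eps_2\}$, $\{2\eps_1,2\eps_2\}$ and $\{\eps_1\pm\eps_2,\eps_3\pm\eps_4\}$, respectively, and each of these has $e_J=2$. This proves the claim.

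Outside types $A$ and $B$ we have $\pi_\Phi<\rho_\Phi$, so collapse occurs by Proposition~\ref{prop:table}. In type $B$, collapse occurs if and only if $R_\delta=0$. By Proposition~\ref{prop:B}, this fails exactly in case (iii).
\end{proof}

\end{document}
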